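\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Linear and quadratic close limits for collisions that form a
rapidly rotating hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Close limit computations of a collision that forms a Kerr hole have given
a waveform linear in the initial separation. We derive the close limit
expansion analytically, with error bounds, for every spin $|a|<M$.
(i) In the Krivan--Price data the linear term comes entirely from a third,
extremal throat between the two holes. We find its coefficient, which
varies as $|a|^{1/2}$ in the metric and as $|a|^{5/2}$ in the waveform
at small spin. (ii) The linear term disappears when the ADM mass is set
equal to $M$, and the waveform is then quadratic. (iii) We construct data
with no extra throat for any number of holes, with arbitrary spins and
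orbital angular momentum. They obey the same quadratic law, with a waveform
fixed by $M$, $a$ and a quadrupole moment, and their nonlinear evolution
settles to a Kerr hole.
\end{abstract}

\maketitle

The close limit approximation \cite{pricepullin} treats two black holes that
start near each other as a perturbation of the single hole they will form.
It yields waveforms from a linear equation, and benchmarks for nonlinear
codes. For nonrotating holes released from rest, the perturbation is
quadratic in the separation $z_0$. Krivan and Price \cite{kp} carried the
method over to a rapidly rotating final hole, of mass $M$ and spin parameter
$a$. They found numerically a deviation from Kerr of the form
$F_1z_0+F_2z_0^2+\cdots$, with $F_1\neq0$ unless $a=0$, and hence a waveform
linear in the separation. Here we calculate $F_1$, show that it reflects the
choice of data, and obtain the law that replaces it. Two difficulties have
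limited close limit theory at rapid rotation.

The first lies in the initial data. Those used in Ref.\,\cite{kp} have an
unwanted singularity midway between the holes. It was noticed in
Ref.\,\cite{kpdata}, where it was argued to be too deep inside the horizon
to matter. (Another axisymmetric approach is given in
Ref.\,\cite{bakerpuzio}.) The closest later work is that of
Dain \cite{dain}, who proved the existence of two-hole data with no such
singularity and with Kerr limits at both small and large separation. His
proof requires small spins, gives no expansion in the separation, and
leaves the inclusion of linear momentum open. The restriction on spin
was lifted for aligned holes at large separation \cite{aviladain}.
Conformally flat data have been evolved on a Kerr background, but with the
data expanded in the spin \cite{khanna}. Gluing methods \cite{gluing} give
many-hole data of other kinds, without a close limit waveform. The
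construction below allows any $|a|<M$, with the angular momentum shared at
will between spin and orbit.

The second difficulty was the lack of a proof that a perturbed, rapidly
rotating hole settles down. This has now been removed by Hintz \cite{hintz}
and by Szeftel \cite{szeftel}. Hintz applies his theorem to mergers in which
one hole is very much lighter than the other. We shall check that it also
applies to our data, for any ratio of bare masses.

We write the 3-metric and extrinsic curvature as $g=\Phi^4\hat g$ and
$K_{ij}=\Phi^{-2}\hat A_{ij}$, and regard $\bar r,\theta,\phi$ as polar
coordinates of a point $x\in\mathbb R^3$. The axisymmetric
choice \cite{brandtseidel,kpdata}
\begin{equation}\label{free}
\hat g=e^{-2q}(d\bar r^2+\bar r^2d\theta^2)+\bar r^2\sin^2\theta\,d\phi^2,
\qquad
\hat A_{\bar r\phi}=\frac{\partial_\theta Y}{\bar r^2\sin\theta},\qquad
\hat A_{\theta\phi}=-\frac{\partial_{\bar r}Y}{\sin\theta}
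\end{equation}
solves the momentum constraint for any $q$ and $Y$. The Hamiltonian
constraint is
\begin{equation}\label{ham}
L\Phi=\sigma\Phi^{-7},\qquad
L\equiv-\hat\nabla^2+\tfrac18\hat R,\qquad
\sigma\equiv\tfrac18\hat A_{ij}\hat A^{ij}.
\end{equation}
For Kerr put $J=aM$, $k=\frac12\sqrt{M^2-a^2}$, $r=\bar r+M+k^2/\bar r$ and
$\Sigma=r^2+a^2\cos^2\theta$. A Boyer--Lindquist slice has
\begin{gather}
\bar r^2\Phi_K^4=r^2+a^2+\frac{2Ma^2r\sin^2\theta}{\Sigma},\qquad
e^{-2q_K}=\frac{\Sigma}{\bar r^2\Phi_K^4},\nonumber\\
Y_K=Y_J-\frac{Ja^2\cos\theta\sin^4\theta}{\Sigma},\qquad
Y_J=J(\cos^3\theta-3\cos\theta).\label{kerr}
\end{gather}
Its horizon is at $\bar r=k$. It has a second asymptotically flat end at
$\bar r\to0$, where $\Phi_K=k/\bar r+O(1)$. The pair $q=0$, $Y=Y_J$ gives the
Bowen--York spin tensor $\hat A_J$ \cite{bowenyork}, for which
$\sigma_J=9J^2\sin^2\theta/4\bar r^6$.

The holes are punctures \cite{puncture} at distinct points
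$x_n=\epsilon y_n$, $n=1,\dots,N$, where $|y_n|\le1$ and $\epsilon$ is a
small length. They have bare mass fractions $\nu_n>0$, with $\sum\nu_n=1$ and
$\sum\nu_ny_n=0$. The boundary conditions are
\begin{equation}\label{bc}
\Phi\to1\quad(\bar r\to\infty),\qquad
|x-x_n|\,\Phi\to\kappa\nu_n\quad(x\to x_n),
\end{equation}
with $|\kappa-k|\le k/2$. We write $I^{ij}=\sum\nu_ny_n^iy_n^j$, and $Q^{ij}$
for its trace-free part. Note that $Q\neq0$ for every binary.

We consider two families of data. Family A has the Kerr forms $q_K,Y_K$
everywhere, two equal holes at $z=\pm z_0$ (so $\epsilon=z_0$), and the extra
condition $\bar r\Phi\to0$ at the origin. For $\kappa=k$ these are the data
of Ref.\,\cite{kp}.

Family B is new. Choose momenta ${\bf p}_n$ and spins ${\bf S}_n$ subject
only to
\begin{equation}
\sum{\bf p}_n=0,\qquad \sum({\bf S}_n+y_n\times{\bf p}_n)=J\hat z,
\end{equation}
and add the corresponding Bowen--York tensors on flat $y$ space. A
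transverse traceless tensor has ten conserved fluxes, one for each conformal
Killing vector. The sum has the same translational and rotational fluxes as
$\hat A_J$. We match the other four by adding at $y_1$ a generalized
Bowen--York tensor \cite{beig}, which is $O(|y-y_1|^{-4})$ and changes
neither ${\bf p}_1$ nor ${\bf S}_1$. Next we interpolate with a cutoff, in
the shell $1<|y|<2$, between this tensor and $\hat A_J$. The divergence that
results has compact support in the shell and is orthogonal to all conformal
Killing vectors. By a theorem of Delay \cite{delay}, any such smooth field
is the divergence of a smooth trace-free symmetric tensor with compact
support in the shell. Subtracting that tensor leaves a transverse traceless
$A(y)$, singular only at the $y_n$ and equal to $\hat A_J$ near and beyond
$|y|=2$. For $\bar r\le2\epsilon$ we take $\hat g$ flat and
$\hat A=\epsilon^{-3}A(x/\epsilon)$. For $\bar r\ge2\epsilon$ we use
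(\ref{free}) with
\begin{equation}
q=\eta q_K,\qquad Y=Y_J+\eta(Y_K-Y_J),
\end{equation}
where the smooth cutoff $\eta(\bar r/\epsilon)$ rises from 0 to 1 between
$2\epsilon$ and $3\epsilon$. The momentum constraint then holds exactly. The
holes have Bowen--York momenta ${\bf p}_n/\epsilon$ and spins ${\bf S}_n$,
and the free data are smooth away from them.

To state the results we need the linearization of (\ref{ham}) about Kerr,
\begin{equation}
{\cal L}=L_K+V,\qquad V=7\sigma_K\Phi_K^{-8}.
\end{equation}
The equation ${\cal L}(\Phi_Ku)=0$ is the familiar maximal slicing equation
on the physical Kerr slice,
\begin{equation}\label{lapse}
\nabla^2u=K_{ij}K^{ij}u.
\end{equation}
Let $G(x,y)$ be the Green function of ${\cal L}$ on $\mathbb R^3$, with source
$4\pi\delta$, and let $h$ be the solution of ${\cal L}h=0$ that tends to 1 at
infinity. We show below that both exist and are positive. With commas on $G$
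denoting derivatives in $y$, define the following solutions of (\ref{lapse}):
\begin{equation}\label{profiles}
u_0=\frac{kG(x,0)}{\Phi_K},\qquad
u_Q=\frac{kQ^{ij}}{2\Phi_K}
\left[G_{,ij}(x,0)-\frac{h_{,ij}(0)}{h(0)}\,G(x,0)\right].
\end{equation}
The first tends to 1 at the inner end and to 0 at the outer end. The second
is a quadrupole that grows at the inner end and does not change the ADM mass.

We also need one number. Dain and Gabach Cl\'ement \cite{extremeby} proved
that the flat space equation
$-\nabla^2U=\frac94\bar r^{-6}\sin^2\theta\,U^{-7}$ has a solution on
$\mathbb R^3\setminus\{0\}$ with $U\ge1$ and
\begin{equation}\label{U}
c\,(1+\bar r^{-1/2})\le U\le(1+\sqrt3/\bar r)^{1/2}
\end{equation}
for some $c>0$. This is the extreme Bowen--York hole with $J=1$. We call its
mass $\mu$, so that $U=1+\mu/2\bar r+O(\bar r^{-2})$. The published numerical
value \cite{dlt} is $\mu^{-2}\approx0.928$, or $\mu\approx1.04$.

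Our results for the data are as follows. Fix $|a|<M$, $0<\alpha<1$ and
$r_0>0$. For small $\epsilon$ each family has a unique positive solution of
(\ref{ham}) and (\ref{bc}). For the data of Ref.\,\cite{kp},
\begin{equation}\label{linear}
\frac{\Phi}{\Phi_K}-1=F_1z_0+O(z_0^2),\qquad
F_1=\frac{2\mu\sqrt{|a|M}}{M^2-a^2}\,u_0 .
\end{equation}
In both families there is a value $\kappa=k+O(\epsilon)$ for which the ADM
mass is exactly $M$. We call such data mass-matched. They satisfy
\begin{equation}\label{quadratic}
\frac{\Phi}{\Phi_K}-1=\epsilon^2u_Q+O(\epsilon^{2+\alpha}).
\end{equation}
The error bounds hold uniformly for $\bar r\ge r_0$, with any number of
derivatives.

In deriving these formulas we set $M=1$ and call $\bar r\le4\epsilon$ the
core. Positive constants $c,C$ are independent of $\epsilon$ and $\kappa$. In
family A they are also independent of $a$ on compact subsets of $(-1,1)$.
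Standard elliptic estimates \cite{gt} are used freely. From (\ref{kerr}),
\begin{equation}\label{bounds}
\hat g_{Kij}-\delta_{ij}=O\!\left(\frac{\bar r^2}{(1+\bar r)^4}\right),\qquad
\sigma_K\le\frac{CJ^2}{\bar r^6},\qquad
\sigma_K=\sigma_J\,[1+O(\bar r^2)],
\end{equation}
and $\Phi_K$ is comparable to $1+1/\bar r$. Each derivative of the metric
costs a factor $1/\bar r$. The quadratic part of $\hat g_K$ at the origin is
a polynomial in $x$, because $(1-e^{-2q_K})/\bar r^2\sin^2\theta$ is smooth in
$(\bar r,\cos\theta)$ and equals the constant $a^2/k^4$ at $\bar r=0$. Hence
$\hat g_K$ has Lipschitz second derivatives on $\mathbb R^3$, and $\hat R_K$
and $V$ are Lipschitz.

We begin with the Green functions. For $\chi$ of compact support away from
the origin, conformal invariance gives
\begin{equation}
\int\chi L_K\chi\,dv_K=\int\left(|\nabla\chi'|^2
+\tfrac18K_{ij}K^{ij}\chi'^2\right)dv_g,\qquad \chi'=\chi/\Phi_K .
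\end{equation}
Here $dv_K$ is the volume element of $\hat g_K$, and the right side refers to
the physical Kerr slice. The Sobolev inequality on that slice bounds it below
by $c\|\chi\|_{L^6}^2$. Since $\hat R_K\in L^{3/2}$ and a point has zero
capacity, we get $\int\chi L_K\chi\ge c\|\nabla\chi\|^2_{L^2}$ for all $\chi$
of compact support. No smallness of $a$ has been used. The inequality survives
the addition of $V\ge0$. It also survives the passage to family B, which
changes the metric by $O(\epsilon^2)$, and changes $\hat R$ by
$O(\epsilon^2)$ in $L^{3/2}$.

Let $\Lambda$ be any of these operators. By coercivity, $\Lambda h_\Lambda=0$
has a solution with $h_\Lambda-1$ of finite Dirichlet energy, and elliptic
estimates give $|h_\Lambda-1|\le C/(1+\bar r)$. Testing the equation with
$\min(h_\Lambda,0)$ shows that $h_\Lambda\ge0$, and the Harnack inequality
gives $h_\Lambda\ge c$. Now
$\Lambda(h_\Lambda\chi)=-h_\Lambda^{-1}\hat\nabla\cdot(h_\Lambda^2\hat\nabla\chi)$.
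A uniformly elliptic divergence form operator on $\mathbb R^3$ has a symmetric
Green function comparable to $1/|x-y|$ \cite{lsw}. Therefore
\begin{equation}\label{green}
c\le|x-y|\,G_\Lambda(x,y)\le C .
\end{equation}
The same identity gives a maximum principle for $\Lambda$. In applying it we
may ignore isolated points at which a function is $o(1/{\rm distance})$, by
subtracting arbitrarily small multiples of $G_\Lambda$.

Write ${\cal G}f=(4\pi)^{-1}\int G_Lf\,dv$. Suppose that $\Phi$ solves
(\ref{ham}), and that $\Xi>0$ obeys the same boundary conditions. Then
\begin{equation}\label{compare}
|\Phi-\Xi|\le{\cal G}|f|,\qquad f\equiv L\Xi-\sigma\Xi^{-7}.
\end{equation}
Indeed, where $\Phi-\Xi-{\cal G}|f|$ is positive we have $\Phi>\Xi$, so $L$
applied to this function is nonpositive there. The maximum principle excludes
such points, and the other sign is treated alike. Taking $f=0$ proves
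uniqueness.

For existence we start from the subsolution
$\Phi_0=h_L+\kappa\sum\nu_nG_L(\cdot,x_n)$. It satisfies (\ref{bc}), since
$\hat g_{ij}=\delta_{ij}$ at each $x_n$. By (\ref{green}) it is comparable to
$1+1/d$, where $d$ is the distance to the nearest puncture. In family B we
have $\sigma\le C\epsilon^2d^{-8}$ in the core. Thus $\sigma\Phi_0^{-7}$ is at
most $C\epsilon^2/d$ there, and at most $C\bar r(1+\bar r)^{-7}$ outside. A
solution therefore exists between $\Phi_0$ and the supersolution
$\Phi_0+{\cal G}(\sigma\Phi_0^{-7})\le\Phi_0+C$, and
\begin{equation}\label{coreB}
\int_{\rm core}\sigma\Phi^{-7}dv=O(\epsilon^4)\qquad\text{(B)}.
\end{equation}
These data are smooth and have $N+1$ asymptotically flat ends.

Family A with $a\ne0$ is different, because $\sigma$ diverges at the origin,
where $\Phi_0$ is finite. By (\ref{bounds}),
$G_L(x,0)=1/\bar r+O(1)$, so
\begin{equation}
\beta\equiv\Phi_0(0)=\kappa/\epsilon+O(1).
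\end{equation}
We insert an extreme Bowen--York hole, scaled to this background value:
\begin{equation}
T=\beta\,[U(x/r_*)-1],\qquad r_*=\frac{|J|^{1/2}}{\beta^2},\qquad
\lambda_*=\frac{\mu|J|^{1/2}}{2\beta}.
\end{equation}
Its size $r_*$ is $O(\epsilon^2)$, but its field $T\approx\lambda_*/\bar r$ is
of order $\epsilon$. Let $s=-\nabla^2_{\rm flat}T=\sigma_J(\beta+T)^{-7}$.
From (\ref{U}) and scaled elliptic estimates, for $j\le2$,
\begin{equation}\label{T}
\bar r^j|\partial^jT|\le\frac{C\lambda_*}{\bar r},\qquad
s\le\frac{C\lambda_*}{r_*^{1/2}\bar r^{5/2}(1+\bar r/r_*)^{7/2}},\qquad
\int s\,d^3x=4\pi\lambda_* .
\end{equation}
The residual of $\Xi=\Phi_0+T$ is
\begin{equation}
f=(L+\nabla^2_{\rm flat})T+\left[s-\sigma_K(\Phi_0+T)^{-7}\right].
\end{equation}
The first term is at most $C\lambda_*\bar r^{-1}(1+\bar r)^{-4}$. For
$\bar r\le\epsilon/2$, the interior estimate
$|\partial\Phi_0|\le C/\epsilon^2$ and (\ref{bounds}) bound the bracket by
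$Cs\bar r/\epsilon$. The potential of this is at most $C\lambda_*/\epsilon$,
as one sees by rescaling with $r_*$. For $\bar r\ge\epsilon/2$, the two terms
of the bracket are at most $C\epsilon^7\bar r^{-6}$ and
$C\bar r(1+\bar r)^{-7}$. Altogether ${\cal G}|f|\le C$, and ${\cal G}|f|\to0$
at infinity.

Now cut $\sigma$ off in a shrinking ball around the origin. The truncated
problems are solved as in family B. Their solutions increase as the ball
shrinks, and stay below the supersolution $\Xi+{\cal G}|f|$. The limit is the
required $\Phi$, and (\ref{compare}) gives $|\Phi-\Xi|\le C$. Since
$\Xi\ge c/\epsilon$ in the core, $\Phi=\Xi[1+O(\epsilon)]$ there. It follows
that $\sigma\Phi^{-7}=s[1+O(\epsilon+\bar r/\epsilon)]$ for
$\bar r\le\epsilon/2$, while $\sigma\Phi^{-7}\le CJ^2\epsilon$ in the rest of
the core. Using $\int\bar rs\,d^3x\le C\lambda_*r_*$, we find
\begin{equation}\label{coreA}
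\int_{\rm core}\sigma\Phi^{-7}dv=4\pi\lambda_*[1+O(\epsilon)],\qquad
\int_{\rm core}\bar r\,\sigma\Phi^{-7}dv=O(\epsilon^3)\qquad\text{(A)}.
\end{equation}
Comparison with (\ref{coreB}) shows the difference between the families.
In family A the two punctures carry no angular momentum, since $\hat A$ is
regular there. All of $J$ belongs to the third throat, which acts on the
exterior as a point source of strength $\lambda_*$.

We next compute the exterior field $w=\Phi-\Phi_K$. In both families the
maximum principle gives $\Phi=\Phi_0+{\cal G}(\sigma\Phi^{-7})$. Thus $\Phi$
satisfies (\ref{ham}) on all of $\mathbb R^3$ with added point sources
$4\pi\kappa\nu_n$ at the $x_n$. Likewise $\Phi_K$ has a point source $4\pi k$
at the origin. Subtract the two equations and integrate against $G(x,\cdot)$,
with $x$ outside the core. The result is $w=w_1+w_2$, where
\begin{gather}
w_1(x)=\ell[G(x,\cdot)],\qquad
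w_2=\frac1{4\pi}\int_{\bar r>4\epsilon}
G\left[\sigma_K(\Phi^{-7}-\Phi_K^{-7})+Vw\right]dv_K,\label{split}\\
\ell[\chi]=\kappa\sum\nu_n\chi(x_n)-k\chi(0)
+\frac1{4\pi}\int_{\rm core}\Big\{\sigma\Phi^{-7}\chi\,dv
+(Vw-\sigma_K\Phi_K^{-7})\chi\,dv_K\nonumber\\
\hspace*{6cm}+\,\Phi\,(L_K\chi\,dv_K-L\chi\,dv)\Big\}.\label{ell}
\end{gather}

The first term in braces is controlled by (\ref{coreB}) or (\ref{coreA}).
Since $\int_{\rm core}\Phi\le C\epsilon^2$, the second has total weight
$O(J^2\epsilon^4)$. The third is absent in family A. In family B it is
supported in $\bar r\le3\epsilon$, and the coefficients of $\chi$,
$\partial\chi$, $\partial^2\chi$ in it are $\Phi$ times $O(1)$,
$O(\epsilon)$, $O(\epsilon^2)$. The net source strength
$\lambda\equiv\ell[1]$ is therefore
\begin{equation}\label{lambda}
\lambda=\kappa-k+\frac{\mu|J|^{1/2}}{2\kappa}\,\epsilon
+O(|J|^{1/2}\epsilon^2)\quad\text{(A)},\qquad
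\lambda=\kappa-k+O(\epsilon^2)\quad\text{(B)}.
\end{equation}
Applied to $\chi-\chi(0)$, the integrals in (\ref{ell}) give only
$O(\epsilon^3)\|\chi\|_{C^2}$. Taylor expansion of the point terms, with
$\sum\nu_ny_n=0$, yields
\begin{equation}\label{taylor}
\ell[\chi]=\lambda\chi(0)+\tfrac12\kappa\epsilon^2I^{ij}\chi_{,ij}(0)
+O(\epsilon^{2+\alpha})\,\|\chi\|_{C^{2,\alpha}({\rm core})}.
\end{equation}
For $\bar r\ge8\epsilon$, (\ref{green}) and the Schauder estimates bound the
$C^2$ and $C^{2,\alpha}$ norms of $G(x,\cdot)$ on the core by
$C(\bar r^{-1}+\bar r^{-3})$ and $C(\bar r^{-1}+\bar r^{-3-\alpha})$. For
$4\epsilon<\bar r<8\epsilon$, Eq.\,(\ref{ell}) gives $|w_1|\le C/\epsilon$
directly, since its density is $O(\epsilon)$ beyond $3\epsilon$. Hence,
everywhere outside the core,
\begin{equation}\label{w1}
|w_1|\le C(|\lambda|+\epsilon^2)\,\bar r^{-1}+C\epsilon^2\,\bar r^{-3}.
\end{equation}

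The nonlinear part $w_2$ is controlled by convexity. The integrand in
(\ref{split}) is nonnegative, so $w_2\ge0$. Outside the core we then have
$\Phi\ge\max(\Phi_K+w_1,\,c\Phi_K)$, where we may take $c\le\frac12$. Since
$\max(1+t,c)^{-7}-1+7t\le Ct^2$ for all real $t$,
\begin{equation}
L_Kw_2=\sigma_K(\Phi^{-7}-\Phi_K^{-7})+Vw_1
\le C\sigma_K\Phi_K^{-9}w_1^2
\le\frac{C\bar r^3w_1^2}{(1+\bar r)^9}.
\end{equation}
Inside the core $L_Kw_2=-Vw_2\le0$. Integrating with (\ref{green}) and
(\ref{w1}) gives $w_2\le C(\lambda^2+\epsilon^4|\ln\epsilon|)/\bar r$ for
$\bar r\ge r_0$. In that region, therefore,
\begin{equation}\label{master}
\Phi-\Phi_K=\lambda G(x,0)+\tfrac12\kappa\epsilon^2I^{ij}G_{,ij}(x,0)
+O\!\left(\frac{\lambda^2+\epsilon^{2+\alpha}}{\bar r}\right).
\end{equation}
The remainder solves an equation with operator ${\cal L}$ and a source
quadratic in $w$, so interior estimates extend the bound to its derivatives.
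Setting $\kappa=k$ in (\ref{lambda}) and (\ref{master}) proves
(\ref{linear}). Note that the linear term contains no trace of the geometry
of the pair. One puncture of strength $k+\lambda$ would produce it.

To prove (\ref{quadratic}), we use Green's identity, which gives
$\bar rG(x,y)\to h(y)$ as $\bar r\to\infty$. The Schauder estimates extend
this to two derivatives in $y$. The $1/\bar r$ part of (\ref{master}) is then
\begin{equation}\label{mass}
\tfrac12(M_{\rm ADM}-M)=\lambda h(0)
+\tfrac12\kappa\epsilon^2I^{ij}h_{,ij}(0)+O(\lambda^2+\epsilon^{2+\alpha}).
\end{equation}
The mass is continuous in $\kappa$, because for $\kappa>\kappa'$ the maximum
principle gives
$0\le\Phi_\kappa-\Phi_{\kappa'}\le(\kappa-\kappa')\sum\nu_nG_L(\cdot,x_n)$.
By (\ref{lambda}), the right side of (\ref{mass}) has opposite signs at
$\kappa=k\pm C_1\epsilon$ if $C_1$ is large and $\epsilon$ is small. It
therefore vanishes in between. At such a zero,
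\begin{equation}
\lambda=-\frac{k\epsilon^2I^{ij}h_{,ij}(0)}{2h(0)}+O(\epsilon^{2+\alpha}).
\end{equation}
We substitute this in (\ref{master}). The trace of $I^{ij}$ drops out, since
$G(x,\cdot)$ and $h$ both obey $\delta^{ij}\chi_{,ij}=\hat R_K\chi/8$ at the
origin. What remains is (\ref{quadratic}). For family A the required strength
is $\kappa=k-\mu|J|^{1/2}z_0/2k+O(z_0^2)$.

The estimates also describe the crossover reported in Ref.\,\cite{kp}, from
quadratic behavior at small $a$ to linear behavior at large $a$. We have
$G=1/|x-y|+O(a^2)$ away from the pole, and $\Phi_K=1+k/\bar r+O(a^2)$. At
$\bar r=M/2$, $\theta=0$, with $\kappa=k$ and $M$ restored, the two leading
terms for small $a$ and $z_0$ are
\begin{equation}
\frac{\Phi}{\Phi_K}-1\simeq\mu\left|\frac aM\right|^{1/2}\frac{z_0}M
+2\left(\frac{z_0}M\right)^2 .
\end{equation}
The factor $2^\gamma$ by which this grows when $z_0$ is doubled is
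$(2X+4)/(X+1)$, with $X=\mu|aM|^{1/2}/2z_0$. The crossover is thus at
$|a|/M\approx(2z_0/\mu M)^2$. No expansion in powers of $a$ can reproduce
$F_1$.

We turn to the waveforms. As in Ref.\,\cite{kp}, we use the Teukolsky
function $\Psi=(r-ia\cos\theta)^4\psi_4$ \cite{teukolsky}. To each solution
$u$ of (\ref{lapse}) belong the linearized data
\begin{equation}\label{lindata}
\dot g_{ij}=4u\,g_{ij},\qquad \dot K_{ij}=-2uK_{ij},
\end{equation}
and hence a solution $\Psi[u]$ of the Teukolsky equation. A compact region of
the Kerr spacetime outside the horizon depends only on a compact part of the
slice, on which (\ref{linear}) and (\ref{quadratic}) hold with all
derivatives. In a wave map gauge the Einstein equations are quasilinear wave
equations. On a compact region the usual energy estimates \cite{cb} bound the
difference between their solution and its linearization by the error in the
data plus the square of the amplitude. Since $\psi_4$ is gauge and tetrad
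invariant at first order, the nonlinear spacetime has, on every such region,
\begin{align}
\Psi&=\frac{2\mu\sqrt{|a|M}}{M^2-a^2}\,z_0\,\Psi[u_0]+O(z_0^2)
&&\text{(data of Ref.\,\cite{kp})},\label{wave1}\\
\Psi&=\epsilon^2\,\Psi[u_Q]+O(\epsilon^{2+\alpha})
&&\text{(mass-matched data)}.\label{wave2}
\end{align}

We must still show that these leading terms do not vanish, as they would for
a change of gauge or of Kerr parameters. On a maximal slice the Weyl tensor is
encoded in $Z=E+iB$, where $E_{ij}=R_{ij}-K_{ik}K^k{}_j$ and
$B_{ij}=\varepsilon_i{}^{kl}\nabla_kK_{lj}$. Let $e_1,e_2,e_3$ be unit vectors
along $\bar r,\theta,\phi$. The principal frame of Kerr is boosted along $e_3$
with speed $v$, and $Z$ has the null eigenvectors
\begin{equation}
m=\frac{e_2+ive_1}{\sqrt{1-v^2}}\pm ie_3,\qquad
v=\frac{a(\bar r-k^2/\bar r)\sin\theta}{r^2+a^2}.
\end{equation}
Up to complex conjugation, and to factors that are nonzero outside the
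horizon, $\psi_0$ and $\psi_4$ are the two values of $Z(m,m)$. The variation
of $m$ does not contribute at first order, because $m$ is an eigenvector and
stays null under a conformal change. From (\ref{lindata}),
\begin{equation}
\dot E_{ij}=-2\nabla_i\nabla_ju-2g_{ij}\nabla^2u+8uK_{ik}K^k{}_j,\qquad
\dot B_{ij}=-4uB_{ij}-4\varepsilon_{(i}{}^{kl}K_{j)l}\nabla_ku .
\end{equation}
The initial Teukolsky function is therefore given by
\begin{equation}\label{Z}
\dot Z(m,m)=-2m^im^j\nabla_i\nabla_ju+8u\,(Km)\cdot(Km)
-4iuB(m,m)-4i\,m\cdot(\nabla u\times Km).
\end{equation}
Off the axis this is real analytic on the whole two-ended slice, since the
Kerr data are analytic and (\ref{lapse}) is elliptic. If it is nonzero
anywhere, then $\Psi[u]$ is nonzero on a dense open subset of the initial
exterior.

For $u_Q$ we look at the inner end. As $t\to0$ the functions $tG(tx,ty)$ obey
(\ref{green}) and solve equations that tend to the flat Laplace equation. They
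therefore converge to $1/|x-y|$, together with the derivatives we need. In the
asymptotically Cartesian coordinates $X=k^2x/\bar r^2$ this gives
$u_Q=3Q^{ij}X_iX_j/2k^4+o(|X|^2)$, with corresponding estimates for
derivatives. Only the first term of (\ref{Z}) survives at large $|X|$, and
$\dot Z(m,m)\to-6Q^{ij}m_im_j/k^4$. This vanishes in all directions only if
$Q=0$. The waveform (\ref{wave2}) is thus exactly of order $\epsilon^2$
whenever $Q\ne0$.

For $u_0$ we look at the sphere $\bar r=k$. It is totally geodesic, being fixed
by the isometry $\bar r\to k^2/\bar r$. On it $v=0$, $B(m,m)=0$ and $K_{23}=0$,
while $K_{13}\neq0$ off the axis if $a\ne0$. For axisymmetric $u$,
Eq.\,(\ref{Z}) reduces to
\begin{equation}\label{horizon}
\dot Z(m,m)=-2(\nabla_2\nabla_2-\nabla_3\nabla_3)u-8K_{13}^2u
-4iK_{13}\nabla_2u .
\end{equation}
If this vanished, its imaginary part would make $u$ constant on the sphere, and
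its real part would then give $u=0$. But $u_0>0$. The waveform (\ref{wave1}) is
therefore exactly linear in $z_0$ for every $a\neq0$.

Its coefficient is small at small spin. Since $u_0$ is spherical up to
$O(a^2)$, every term of (\ref{Z}) is $O(a^2)$. To see that this order is
attained, add to $u_0$ its image under $\bar r\to k^2/\bar r$. The sum solves
(\ref{lapse}), tends to 1 at both ends, and equals $2u_0$ on the sphere. To
lowest order $K_{ij}K^{ij}=12a^2M^2[1-P_2(\cos\theta)]/r^6$, and substitution in
(\ref{lapse}) shows that the $P_2$ part of the sum is $4a^2MP_2/5r^3$. With
$K_{13}\simeq3a\sin\theta/8M^2$ and $u_0\simeq\frac12$, Eq.\,(\ref{horizon})
becomes
\begin{equation}
\dot Z(m,m)=-\left(\frac3{40}+\frac9{16}\right)\frac{a^2\sin^2\theta}{M^4}
+O(a^3)=-\frac{51a^2\sin^2\theta}{80M^4}+O(a^3).
\end{equation}
The coefficient of $a^2$ is itself analytic on the slice. The linear term of
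the waveform therefore scales as $|a|^{5/2}z_0$ at generic exterior points.

Finally we establish the end state of mass-matched data. Hintz's
theorem \cite{hintz} is posed on a slice $r\ge M$ that crosses the future
horizon and agrees with $t=0$ at large $r$. We need the following case of it.
Suppose that vacuum data on this slice differ from those of a subextremal Kerr
hole by
\begin{equation}\label{class}
g-g_K=r^{-2}\gamma_2(\theta,\phi)+r^{-3}\gamma_3(\theta,\phi)+O(r^{-7/2}),
\qquad K-K_K=O(r^{-9/2})
\end{equation}
in Cartesian components. Suppose also that the coefficients and weighted
remainders are small, together with sufficiently many scaled derivatives. Then
the evolution exists for all future time in $r\ge M$, and it converges to a
nearby subextremal Kerr metric, faster than $t^{-2}$ in spatially compact
regions.

For mass-matched data, (\ref{master}) and (\ref{ham}) give
$\nabla^2_{\rm flat}w=O(\epsilon^2\bar r^{-5})$ at large $\bar r$. The
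$1/\bar r$ term of $w$ is absent, so $w=O(\epsilon^2\bar r^{-2})$. This improves
the source to $O(\epsilon^2\bar r^{-6})$. Hence $w$ is the sum of a dipole, a
quadrupole and a remainder $O(\bar r^{-7/2})$, all of size $O(\epsilon^2)$ with
their derivatives. This gives (\ref{class}) at large $r$. The rest of Hintz's
slice is a compact subset of the Cauchy development of the two-ended slice
$t=0$. The local estimates used for (\ref{wave2}) show that the data induced
there are also within $O(\epsilon^2)$ of Kerr. For small $\epsilon$ the theorem
applies, and the collision forms a Kerr hole with parameters near $M$ and $a$.

For each $a/M$, then, the five components of $Q$ determine the leading waveform
of every mass-matched collision considered here. Quantities quadratic in $\Psi$,
such as the energy estimated over a finite time at an extraction sphere, are of
order $z_0^4$ instead of $z_0^2$. The individual spins and momenta do not enter
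at this order. That is a consequence of imposing Kerr free data outside the
core, as in Ref.\,\cite{kp}, and need not hold for an astrophysical inspiral.
We have not treated $|a|=M$, or the limit of $\Psi$ at null infinity, and we have
not computed $\Psi[u_Q]$ numerically. Such a computation needs only the linear
equation (\ref{lapse}) and a Teukolsky code. Family B has ordinary punctures, so
it could then be used to test nonlinear codes against (\ref{wave2}) at any
subextremal spin.

\end{document}
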